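\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{cite}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\title[From the Muskat problem to the thin film Muskat problem]{The thin film Muskat problem as a singular limit of the multiphase Muskat problem}
\author{Claude}
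\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The thin film Muskat system is derived rigorously from the Muskat problem for several fluids lying under air. The result is global in time and holds for any number of fluids, any viscosities, and any space dimension. Dry regions are allowed, and the fluids may initially be overturned or mixed. Solutions are selected by one entropy inequality, which is the Rayleigh--Taylor condition on sharp interfaces, and are obtained for all data by vanishing capillarity. In the limit the fluids sort themselves by density instantaneously. As a consequence, finite volumes of fluids evolving under the full Muskat problem approach the self-similar solutions of the thin film system for large times.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec:1}

Let $n\ge2$ immiscible fluids with densities $\rho_1>\dots>\rho_n>0$ and viscosities $\mu_1,\dots,\mu_n>0$ rest on the impermeable bottom of a porous medium. If they form thin layers ordered by density, their thicknesses $f=(f_1,\dots,f_n)$ are expected to solve the thin film Muskat problem
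\begin{equation}\label{TF}
\mu_i\p_tf_i=\dv\big[f_i\nabla(Af)_i\big],\qquad A_{ij}:=\min\{\rho_i,\rho_j\},\qquad (t,x)\in(0,\infty)\times\Omega.
\end{equation}
Here $\Omega=\R^d$ or $\Omega=\T^d$, $d\ge1$. For $n=2$, with $R=\rho_2/(\rho_1-\rho_2)$ and $\mu=\mu_1/\mu_2$, a linear change of time gives the familiar form
\[
\p_tf_1=\dv\big[f_1\nabla((1+R)f_1+Rf_2)\big],\qquad \p_tf_2=\mu R\,\dv\big[f_2\nabla(f_1+f_2)\big].
\]
For this system, local classical solutions are found in \cite{EMM12}, global weak solutions in \cite{ELM11,LM13}, and bounded ones in \cite{LM23b}, while weak-strong uniqueness is proved in \cite{LM23c}. The large time behavior is governed by self-similar solutions, see \cite{LM17} for $d=1$ and \cite{ACCL19} for $d=2$. Lauren\c cot and Matioc \cite{LM23a} let the density of the upper fluid vanish and recover the porous medium equation.

The step which precedes this theory, from the Muskat problem to \eqref{TF}, has remained formal \cite{EMM12,JM14,WM00}. The rigorous lubrication limits closest to it concern a single layer with surface tension \cite{GO03,MP12,KM15,BG22}. The related vertical equilibrium approximation of reservoir engineering \cite{Yo95} is justified in \cite{Ar20} for two phases with a Brinkman regularization. We know of no derivation of the coupled system \eqref{TF}. A basic obstacle is that the formal argument presupposes interfaces which remain ordered graphs. The Muskat problem with two layers under air is locally well-posed under the Rayleigh--Taylor condition \cite{EMW18}, see also \cite{Wa26} for global estimates with several interfaces. However, interfaces can overturn \cite{CCFGL12}, and weak solutions can develop mixing zones \cite{Sz12}, even from stable data \cite{FS18}.

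In this paper we derive \eqref{TF} with no assumption on the geometry of the fluids. Let $\Pi:=\Omega\times(0,\infty)$, write $y=(x,z)\in\Pi$, and let $e$ be the upward unit vector. We denote by $\chi_i(t,y)\ge0$ the volume fraction of the $i$th fluid and set
\[
S:=\sum_{i=1}^n\chi_i\le1,\qquad \chi_{n+1}:=1-S,\qquad\rho_{n+1}:=0,\qquad \rho:=\sum_{i=1}^n\rho_i\chi_i,
\]
the last phase being air at zero pressure. If $\e\in(0,1]$ is the aspect ratio of the flow and $\nabla_\e:=(\e\nabla_x,\p_z)$, then mass conservation and Darcy's law read, in lubrication variables,
\begin{equation}\label{M}
\left\{
\begin{aligned}
&\e^2\mu_i\p_t\chi_i=\dv_\e J_i,\qquad J_i:=\delta\nabla_\e\chi_i+\chi_i(\nabla_\e p+\rho_ie),\\
&J_i\cdot e=0\ \text{ on }\{z=0\},
\end{aligned}
\right.\qquad 1\le i\le n,
\end{equation}
where $\delta\in[0,1]$ and
\begin{equation}\label{PL}
\chi_{n+1}\,p=0\quad\text{if }\delta=0,\qquad\qquad p=-\delta\ln\chi_{n+1}\quad\text{if }\delta>0.
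\end{equation}
For $\delta=0$ and characteristic functions $\chi_i$, this is the weak form of the Muskat problem. For $\delta=0$ and general $\chi_i$, it is the multiphase version of Otto's relaxation \cite{Ot99}. For $\delta>0$, it is a multiphase Darcy flow of the type studied in \cite{CGM17}, with capillary pressures $\delta\ln(\chi_i/\chi_{n+1})$. In all cases \eqref{PL} makes the analogous expression $J_{n+1}$ vanish, so that
\begin{equation}\label{J}
J:=\sum_{i=1}^nJ_i=\nabla_\e p+\rho e.
\end{equation}

When $\Omega=\T^d$, the weight $|x|$ is to be read as zero throughout. Let $\cK$ be the set of measurable $\chi:\Pi\to[0,1]^n$ with $S\le1$ and $\int_\Pi S(1+|x|^2+z^2)\,dy<\infty$. The potential energy, the free energy, and the dissipation are
\[
E(\chi):=\int_\Pi\rho z\,dy,\qquad \cF_\delta(\chi):=E(\chi)+\delta\int_\Pi\Psi(\chi)\,dy,\qquad D:=\sum_{i=1}^n\int_\Pi\frac{|J_i|^2}{\e^2\mu_i\chi_i}\,dy,
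\]
with $\Psi(\chi):=\sum_{i=1}^{n+1}\chi_i\ln\chi_i\le0$. We also set
\[
H:=\sum_{i=1}^n\mu_i(\chi_i\ln\chi_i-\chi_i),\qquad G:=\sum_{i=1}^nJ_i\ln\chi_i,\qquad \sigma:=\delta\sum_{i=1}^{n+1}\frac{|\nabla_\e\chi_i|^2}{\chi_i}.
\]
Each summand is zero where $\chi_i=0$, and $\sigma:=0$ if $\delta=0$.

\begin{defin}\label{D:1}
An \emph{admissible solution} with parameters $(\e,\delta)$ is a weakly-$*$ continuous map $\chi:[0,\infty)\to\cK$, together with a pressure $p$, such that:
\begin{itemize}
\item[(A1)] for all $T>0$, $\int_\Pi S(1+|x|^2+z^2)\,dy$ is bounded on $[0,T]$, the functions $p$ and $\delta\chi_i$ belong to $L_2(0,T;H^1(\Pi))$, and \eqref{PL} holds;
\item[(A2)] $\e^2\mu_i\int_\Pi(\chi_i(t)-\chi_i(0))\varphi\,dy=-\int_0^t\int_\Pi J_i\cdot\nabla_\e\varphi\,dy\,ds$ for $t\ge0$ and $\varphi\in C_c^\infty(\ov\Pi)$;
\item[(A3)] $\cF_\delta(\chi(t))+\int_s^tD\,d\tau\le\cF_\delta(\chi(s))$ for $0\le s\le t$;
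\item[(A4)] $\e^2\p_tH-\dv_\e G+\sigma\le-\p_z\rho$ in $\mathcal D'((0,\infty)\times\Pi)$.
\end{itemize}
A map $\chi:[0,\infty)\to\cK$ is a \emph{relaxed solution} with parameter $\e$ if there are admissible solutions $\chi^k$ with parameters $(\e,\delta_k)$ such that $\delta_k\to0$, $\chi^k(0)=\chi(0)$, and $\chi^k(t)\to\chi(t)$ weakly-$*$ for all $t\ge0$.
\end{defin}

If $\delta=0$ and the $\chi_i$ are characteristic functions, then $G=0$ and $\e^2\p_tH=-\dv_\e J$. By \eqref{J}, the entropy inequality (A4) then says exactly that
\[
\Delta_\e p:=\e^2\Delta_xp+\p_z^2p\ge0.
\]
For a classical solution, $\Delta_\e p$ is the jump of the normal derivative of $p$ across the interfaces, so this is the Rayleigh--Taylor condition. Admissible solutions with $\delta=0$ are relaxed solutions, as one may take a constant sequence. Relaxed solutions always exist.

\begin{thm}\label{T:1}
Let $\chi^0\in\cK$ and $\e\in(0,1]$. For each $\delta\in(0,1]$ there is an admissible solution with $\chi(0)=\chi^0$. There is also a relaxed solution with $\chi(0)=\chi^0$.
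\end{thm}

To describe the limit, let $r_j:=\rho_j-\rho_{j+1}>0$. Given $f:\Omega\to[0,\infty)^n$, put $h_0:=0$ and $h_j:=f_1+\dots+f_j$. The associated stratified state, hydrostatic pressure, and energy are
\[
\chi_i[f]:=\one_{\{h_{i-1}<z<h_i\}},\qquad \pi[f]:=\sum_{j=1}^nr_j(h_j-z)_+,\qquad \cE(f):=\frac12\int_\Omega f\cdot Af\,dx.
\]
The density of $\chi[f]$ is $\rho[f]=-\p_z\pi[f]$, and $\cE(f)=E(\chi[f])=\int_\Pi\pi[f]\,dy$. In the $i$th layer we have $\pi[f]=(Af)_i-\rho_iz$.

A \emph{weak solution} to \eqref{TF} is a non-negative, weakly continuous map $f:[0,\infty)\to L_2(\Omega;\R^n)$, locally bounded in $L_1(\Omega,(1+|x|^2)dx)$, such that $\nabla_x\pi[f]\in L_2((0,T)\times\Pi)$ for all $T>0$ and
\begin{equation}\label{WS}
\mu_i\int_\Omega(f_i(t)-f_i(0))\varphi\,dx=-\int_0^t\int_\Omega f_iv_i\cdot\nabla\varphi\,dx\,ds,\qquad t\ge0,\quad\varphi\in C^\infty_c(\Omega).
\end{equation}
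Here $v_i(t,x)$ is the value of $\nabla_x\pi[f]$ in the $i$th layer. It does not depend on $z$, because the Sobolev function $\pi[f](\cdot,z)-\pi[f](\cdot,z')$ is constant on the set where $z$ and $z'$ both lie in that layer. If $f(t)\in H^1$, then $f_iv_i=f_i\nabla(Af)_i$.

Our main result is the following.

\begin{thm}\label{MT1}
Let $(\e_k,\delta_k)\to(0,0)$. For each $k$, let $\chi_k$ be an admissible solution with parameters $(\e_k,\delta_k)$ or a relaxed solution with parameter $\e_k$. Assume that
\begin{equation}\label{ID}
\sup_k\int_\Pi S_k(0)(1+|x|^2+z)\,dy<\infty,\qquad \e_k^2\int_\Pi S_k(0)z^2\,dy\to0,
\end{equation}
and that $\int_0^\infty\chi_k(0)\,dz\rightharpoonup f^0$ in $L_2(\Omega;\R^n)$. Then there are a subsequence and a weak solution $f\in C([0,\infty);L_2(\Omega;\R^n))$ to \eqref{TF} with $f(0)=f^0$ such that
\begin{equation}\label{CV}
\sup_{t\in[\tau,T]}\big\|\chi_k(t)-\chi[f(t)]\big\|_{L_1(\Pi)}\to0\qquad\text{for all }0<\tau<T.
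\end{equation}
Moreover, $E(\chi_k(t))\to\cE(f(t))$ for all $t>0$, and
\begin{equation}\label{EI}
\cE(f(t))+\sum_{i=1}^n\frac1{\mu_i}\int_s^t\int_\Omega f_i|v_i|^2\,dx\,d\tau\le\cE(f(s)),\qquad0\le s\le t.
\end{equation}
\end{thm}

The assumptions hold if all $\chi_k$ start from the same, arbitrary, $\chi^0\in\cK$. The stratification postulated in the formal derivations is thus a conclusion, and the excess energy of the data is lost in an initial layer. No relation between $\e_k$ and $\delta_k$ is needed. The condition (A4) cannot be dropped: on $\T^d$, flat layers in the wrong order form a steady state with $\delta=0$ satisfying (A1)--(A3).

The limit is the classical solution to \eqref{TF} as long as the latter exists.

\begin{cor}\label{C:1}
In the setting of Theorem~\ref{MT1}, let $\Omega=\T^d$ and assume that \eqref{TF} has a solution $\tilde f\in C^2([0,T]\times\T^d;(0,\infty)^n)$ with $\tilde f(0)=f^0$. Then $f=\tilde f$ on $[0,T]$, and \eqref{CV} holds on $[\tau,T]$ for the whole sequence.
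\end{cor}

Our last result contains no small parameter. Let $\Omega=\R^d$ and $\beta:=1/(d+2)$. A \emph{profile} is a non-negative, locally Lipschitz continuous $F\in L_2(\R^d;\R^n)\cap L_1(\R^d,(1+|x|^2)dx)$ with
\begin{equation}\label{PR}
F_i\,\nabla\Big((AF)_i+\frac{\beta\mu_i}{2}|x|^2\Big)=0\quad\text{a.e.},\qquad1\le i\le n.
\end{equation}
It generates the self-similar solution $f_F(t,x):=t^{-d\beta}F(t^{-\beta}x)$ to \eqref{TF}.

\begin{thm}\label{MT2}
Let $\Omega=\R^d$, let $\chi$ be a relaxed solution with $\e=1$, and let $\cS$ be the set of profiles with $\int_{\R^d}F\,dx=\int_\Pi\chi(0)\,dy$. Then $\cS\ne\emptyset$ and
\[
\lim_{t\to\infty}\ \inf_{F\in\cS}\big\|\chi(t)-\chi[f_F(1+t)]\big\|_{L_1(\Pi)}=0.
\]
If $d\ge2$, then $\cS$ consists of a single, radially symmetric, profile.
\end{thm}

For $d=1$ the set $\cS$ may be a continuum \cite{LM17}, and we do not determine which of its elements are attained. We also do not claim that relaxed solutions have sharp interfaces for fixed $\e$, nor that the limit in Theorem~\ref{MT1} has the additional $L_2(0,T;H^1)$-regularity of the solutions built in \cite{LM13}.

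The main difficulty is that the energy does not see flat layers in the wrong order, however finely they are stacked. They must be excluded by (A4) alone, as the flow of three or more phases is a system for which we have no family of Kruzhkov entropies. We test (A4) with a Bessel potential of the density itself. This is a quantitative variant of the idea behind Murat's lemma \cite{Mu81}, and it shows that $\rho$ is strongly close to a non-increasing function of $z$.

Section~\ref{Sec:2} contains the basic estimates and the proof of Theorem~\ref{T:1}. The sorting of the fluids is established in Section~\ref{Sec:3} and used in Section~\ref{Sec:4} to prove Theorem~\ref{MT1} and Corollary~\ref{C:1}. Theorem~\ref{MT2} is proved in Section~\ref{Sec:5}.

\section{$\e$-independent estimates and proof of Theorem~\ref{T:1}}\label{Sec:2}

We write $J_i=(J_i^x,J_i^z)$ and split $D=D^x+D^z$ accordingly. Further,
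\[
\Pi_L:=\{y\in\Pi:|x|<L,\ z<L\},\quad X:=\sum_{i=1}^n\mu_i\int_\Pi\chi_i|x|^2\,dy,\quad Z:=\e^2\sum_{i=1}^n\mu_i\int_\Pi\chi_iz^2\,dy.
\]
We begin with three elementary facts. First, $-r\ln r\le ra+e^{-a}$ for $r\in[0,1]$ and $a\ge0$, and $-(1-S)\ln(1-S)\le S$. Hence, for $\kappa\in(0,1]$,
\begin{equation}\label{Psi}
0\le-\int_\Pi\Psi(\chi)\,dy\le\kappa\int_\Pi S(|x|^2+z)\,dy+\int_\Pi S\,dy+C(\kappa).
\end{equation}

Second, let $\chi^{(j)}:=\chi_1+\dots+\chi_j$ and $f:=\int_0^\infty\chi\,dz$. Then $\rho=\sum_jr_j\chi^{(j)}$ and $\int_0^\infty z\chi^{(j)}\,dz\ge h_j^2/2$, with equality only if $\chi^{(j)}=\one_{\{z<h_j\}}$. Therefore
\begin{equation}\label{BT}
E(\chi)\ge\cE(f),\qquad\text{with equality only if }\chi=\chi[f].
\end{equation}

Third, let $p^\sharp:=p$ if $\delta=0$ and $p^\sharp:=(p-\delta\ln2)_+$ if $\delta>0$. By \eqref{PL},
\begin{equation}\label{ps}
p^\sharp=0\ \text{ on }\{S\le1/2\},\qquad|p-p^\sharp|\le2\delta S,\qquad|\nabla p^\sharp|\le|\nabla p|.
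\end{equation}
If $\int_\Pi S\,dy\le M$, tile $\Pi$ with congruent boxes $Q$ of volume at least $4M$ (of the form $\T^d\times I$ in the periodic case). As $p^\sharp$ vanishes on at least half of each box, Poincar\'e's inequality gives
\begin{equation}\label{Po}
\|p\|_{L_2(Q)}\le C(M)\|\nabla p\|_{L_2(Q)}+2\delta\|S\|_{L_2(Q)}.
\end{equation}

\begin{lemma}\label{L:1}
Let $\chi$ be an admissible solution with $\int_\Pi S(0)(1+|x|^2+z)\,dy\le M$, and let $T>0$. The volumes $\int_\Pi\chi_i\,dy$ are conserved, and there is $C=C(M,T)$, independent of $\e$ and $\delta$, such that:
\begin{itemize}
\item[(i)] $E+X+|\int_\Pi\Psi\,dy|\le C$ on $[0,T]$, and $\int_0^TD\,dt\le C$;
\item[(ii)] $J_i$ and $G$ are bounded by $C\e$ in $L_2((0,T)\times\Pi)$, and $\|p\|_{L_2(0,T;H^1(\Pi))}\le C$;
\item[(iii)] $Z'=2\int_\Pi p\,dy-2E$ and $|Z'|\le2\sqrt{ZD^z}$;
\item[(iv)] if $\Omega=\R^d$, then $X'=-2\e^{-1}\int_\Pi x\cdot J^x\,dy=2d\int_\Pi p\,dy$.
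\end{itemize}
\end{lemma}

\begin{proof}
By (A1), (A3), and the Cauchy--Schwarz inequality, $(1+|x|+z)J_i\in L_1((0,T)\times\Pi)$. A cut-off argument thus allows the test functions $1$, $|x|^2$, and $z^2$ in (A2). We obtain the conservation of the volumes, the first identity in (iv), and $Z'=-2\int_\Pi zJ^z\,dy$. In particular, $|X'|\le2\sqrt{XD}$ and $|Z'|\le2\sqrt{ZD^z}$, so that
\[
X(t)\le2X(0)+2t\int_0^tD\,ds.
\]
On the other hand, (A3) and \eqref{Psi} give
\[
E(t)+\int_0^tD\,ds\le E(0)+C\kappa\,(X(t)+E(t))+C(\kappa,M).
\]
Choosing $\kappa=\kappa(T)$ small proves (i). The bounds on $J_i$ and $G$ follow, since $\sqrt r\,|\ln r|\le1$ on $(0,1]$. By \eqref{J}, $\nabla_xp=\e^{-1}J^x$ and $\p_zp=J^z-\rho$ are bounded in $L_2$, and \eqref{Po} completes the proof of (ii). Finally, $p(t)\in L_1(\Pi)$ for a.e.\ $t$ by \eqref{ps}. Inserting \eqref{J} in the formulas for $X'$ and $Z'$ and integrating by parts gives the remaining identities.
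\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Fix $\e$ and $\delta>0$. We use entropy variables, as in \cite{Ju15}.

\smallskip\noindent{\bf Approximation.} For $w\in\R^n$, the relations $w_i=\rho_iz+\delta\ln(\chi_i/\chi_{n+1})$ determine a unique point $\chi=\chi(w,y)$ of the open simplex, and $\p\chi/\p w$ is symmetric and positive definite. With $p:=-\delta\ln\chi_{n+1}$ we have $J_i=\chi_i\nabla_\e w_i$.

Let $(\varphi_m)\subset C_c^\infty(\ov\Pi)$ be dense in $H^1(\Pi)$. For $N\in\mathbb N$, choose $w_N^0\in C^\infty(\ov{\Pi_N};\R^n)$ with
\[
\int_{\Pi_N}|\chi(w^0_N,y)-\chi^0|(1+|x|^2+z^2)\,dy\le\frac1N.
\]
Let $V_N$ be spanned by the components of $w_N^0$ and by the restrictions to $\Pi_N$ of the functions in $\Phi_N:=\{1,|x|^2+z^2,\varphi_1,\dots,\varphi_N\}$. For $\eta\in(0,1)$, the system
\begin{equation}\label{Gal}
\e^2\mu_i\frac{d}{dt}\int_{\Pi_N}(\chi_i+\eta w_i)\varphi\,dy=-\int_{\Pi_N}J_i\cdot\nabla_\e\varphi\,dy,\qquad\varphi\in V_N,
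\end{equation}
is an ordinary differential equation for $w(t)\in V_N^n$, which we solve with $w(0)=w_N^0$. Taking $\varphi=w_i$ gives
\[
\frac{d}{dt}\Big(\cF_\delta+\frac\eta2\|w\|_2^2\Big)=-D,
\]
all integrals being over $\Pi_N$. As $\cF_\delta$ is bounded on $\Pi_N$, the solution is global and $\eta\|w(t)\|_2\le C_N\sqrt\eta$. Fix $\eta=\eta_N$ so small that $\eta\|w^0_N\|_2^2\le1/N$ and $\eta|\int w_i(t)\varphi\,dy|\le1/N$ for all $t\ge0$ and $\varphi\in\Phi_N$.

Testing \eqref{Gal} with $1$ and $|x|^2+z^2$ bounds the volumes and shows that the second moment is at most $C(1+t\int_0^tD\,ds)$. As in Lemma~\ref{L:1}, \eqref{Psi} then bounds the second moment and $\int_0^TD\,dt$ on $[0,T]$, uniformly in $N$.

\smallskip\noindent{\bf The limit $N\to\infty$.} By \eqref{J}, $\nabla p$ is bounded in $L_2((0,T)\times\Pi_N)$. So is
\[
\delta\chi_i^{-1/2}\nabla_\e\chi_i=\chi_i^{-1/2}J_i-\chi_i^{1/2}(\nabla_\e p+\rho_ie),
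\]
and $p$ is bounded in $L_{2,\rm loc}$ by \eqref{Po}. By \eqref{Gal}, the functions $t\mapsto\int\chi_i\varphi_m\,dy$ are equicontinuous up to errors $1/N$. Along a subsequence, the approximations thus converge weakly-$*$ for every $t$. Owing to the gradient bound, they also converge in $L_{2,\rm loc}$ and a.e. The pressures and the fluxes converge weakly. The limit satisfies (A1) and (A2), and $\chi_i^{-1/2}J_i$ and $\chi_i^{-1/2}\nabla\chi_i$ belong to $L_2((0,T)\times\Pi)$.

\smallskip\noindent{\bf Energy and entropy.} Since $\chi_i\in L_2(0,T;H^1(\Pi))$ and $\p_t\chi_i\in L_2(0,T;H^1(\Pi)')$, the chain rule applies to smooth functions of $\chi$. For $\kappa>0$, test the $i$th equation with
\[
w_i^\kappa:=\rho_iz+\delta\ln(\chi_i+\kappa)-\delta\ln(\chi_{n+1}+\kappa),
\]
whose gradient is
\[
\nabla_\e w_i^\kappa=\rho_ie+\frac{\delta\nabla_\e\chi_i}{\chi_i+\kappa}+\frac{\chi_{n+1}\nabla_\e p}{\chi_{n+1}+\kappa}.
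\]
By dominated convergence, $J_i\cdot\nabla_\e w_i^\kappa\to|J_i|^2/\chi_i$ in $L_1$ as $\kappa\to0$, and we obtain (A3) with equality. Testing instead with $\varphi\ln(\chi_i+\kappa)$, $\varphi\in C_c^\infty((0,\infty)\times\Pi)$, and letting $\kappa\to0$ yields
\[
\e^2\mu_i\p_t(\chi_i\ln\chi_i-\chi_i)-\dv_\e(J_i\ln\chi_i)=-\delta\frac{|\nabla_\e\chi_i|^2}{\chi_i}-\nabla_\e\chi_i\cdot(\nabla_\e p+\rho_ie).
\]
We sum over $i\le n$. As $\nabla_\e S\cdot\nabla_\e p=\delta|\nabla_\e\chi_{n+1}|^2/\chi_{n+1}$, this gives (A4) with equality.

\smallskip\noindent{\bf Relaxed solutions.} For fixed $\e$, Lemma~\ref{L:1} and (A2) show that these solutions have locally bounded second moments and are weakly-$*$ equicontinuous in time, uniformly in $\delta$. The Arzel\`a--Ascoli theorem provides a limit along a sequence $\delta_k\to0$.
\end{proof}

\section{Sorting the fluids by density}\label{Sec:3}

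Let $\chi$ be as in Lemma~\ref{L:1}. The variance
\[
V:=\sum_{i=1}^{n+1}\chi_i(\rho_i-\rho)^2
\]
vanishes exactly where a single phase is present. The next lemma is the key estimate of the paper.

\begin{lemma}\label{L:2}
Let $Q\subset(0,T)\times\Pi$ be compact. There is $C=C(M,T,Q)$ such that, for all sufficiently small $\e$ and all $\delta\in[0,1]$,
\begin{equation}\label{pure}
\|V\|_{L_1(Q)}\le C(\e^2+\delta),
\end{equation}
and there is a smooth function $\tilde\rho$ near $Q$ with
\begin{equation}\label{mono}
\|\rho-\tilde\rho\|_{L_2(Q)}+\|(\p_z\tilde\rho)_+\|_{L_2(Q)}\le C\e^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Since $H$ and $\rho$ are bounded and $G\in L_2$, (A4) implies
\begin{equation}\label{A4}
\iint\sigma\varphi\le\iint\big(\rho\,\p_z\varphi+\e^2H\p_t\varphi-G\cdot\nabla_\e\varphi\big)
\end{equation}
for all non-negative $\varphi\in H^1$ with compact support in $(0,T)\times\Pi$. A fixed $\varphi$ gives $\|\sigma\|_{L_1(Q)}\le C$. As $\rho$ is the mean of the $\rho_i$ with weights $\chi_i$, and $\chi_i(\p_zp+\rho_i)=J_i^z-\delta\p_z\chi_i$ for $i\le n+1$, we have
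\[
V\le\sum_{i=1}^{n+1}\chi_i(\p_zp+\rho_i)^2\le2\sum_{i=1}^n\frac{|J_i|^2}{\chi_i}+2\delta\sigma.
\]
This proves \eqref{pure}.

\smallskip\noindent{\bf Vertical oscillations.} Let $\zeta\in C_c^\infty((0,T)\times\Pi;[0,1])$ be equal to one near $Q$, and regard $u:=\zeta\rho$ as a function on $\R\times\R^{d+1}$. If $\Omega=\T^d$, we argue in each of finitely many coordinate patches. By \eqref{M},
\begin{equation}\label{rt}
\e^2\p_t\rho=\dv_\e K,\qquad K:=\sum_{i=1}^n\frac{\rho_i}{\mu_i}J_i,\qquad\|K\|_2\le C\e,
\end{equation}
where $\|\cdot\|_2$ denotes the norm of $L_2$ in space and time. For $\ell\in(0,1)$ put
\[
\psi:=\ell^2\p_z(1-\ell^2\Delta_\e)^{-1}u.
\]
The gradient of the kernel of $(1-\Delta)^{-1}$ is integrable. The change of variables $(x,z)=(\e\ell x',\ell z')$ therefore shows that $\|\psi\|_\infty\le C_0\ell$, with $C_0$ independent of $\e$ and $\ell$.

The operator $\ell^2\p_z(1-\ell^2\Delta_\e)^{-1}$ and its compositions with $\nabla_\e$ and $\dv_\e$ have norm at most one on $L_2$. Since
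\[
\e^2\p_tu=\dv_\e(\zeta K)-K\cdot\nabla_\e\zeta+\e^2\rho\,\p_t\zeta,
\]
we obtain $\|\nabla_\e\psi\|_2\le C$ and $\|\e^2\p_t\psi\|_2\le C\e$. We may thus take $\varphi:=\zeta(C_0\ell+\psi)\ge0$ in \eqref{A4}. The last two terms are $O(\e)$ by Lemma~\ref{L:1}~(ii), while
\[
\iint\rho\,\p_z\varphi=\iint u\,\p_z\psi+O(\ell).
\]
Let $\hat u$ be the Fourier transform of $u$ with respect to $y$, and let $|\xi|_\e^2:=\e^2|\xi_x|^2+\xi_z^2$. By Plancherel's theorem, we have shown that
\begin{equation}\label{Fz}
\iint\frac{\ell^2\xi_z^2}{1+\ell^2|\xi|_\e^2}|\hat u|^2\,d\xi\,dt=-\iint u\,\p_z\psi\le C(\ell+\e).
\end{equation}

\smallskip\noindent{\bf Horizontal oscillations.} Eliminating $p$ from \eqref{J} gives $\e\nabla_x\rho=\e\nabla_xJ^z-\p_zJ^x$. Hence
\[
\e\nabla_xu=\e\nabla_x(\zeta J^z)-\p_z(\zeta J^x)+g,\qquad\|g\|_2\le C\e.
\]
As $\|J\|_2\le C\e$, it follows that
\begin{equation}\label{Fx}
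\iint\frac{\ell^2\e^2|\xi_x|^2}{1+\ell^2|\xi|_\e^2}|\hat u|^2\,d\xi\,dt\le C\e^2.
\end{equation}

\smallskip\noindent{\bf Construction of $\tilde\rho$.} Let $\omega$ be a standard mollifier on $\R^{d+1}$ and put $\omega_\ell(x,z):=\e^{-d}\ell^{-d-1}\omega(x/(\e\ell),z/\ell)$. The symbol of $u\mapsto u-\omega_\ell*u$ is bounded by $C\min\{1,\ell|\xi|_\e\}$. For small $\ell$, \eqref{Fz} and \eqref{Fx} thus give
\[
\|\rho-\omega_\ell*\rho\|_{L_2(Q)}\le C(\ell+\e)^{1/2}.
\]
Let a tilde denote convolution with $\omega_\ell$ in space and with a standard mollifier of width $\e^2\theta$ in time. Since $\|\nabla_\e\omega_\ell\|_{L_1}\le C/\ell$, \eqref{rt} yields
\[
\|\tilde\rho-\omega_\ell*\rho\|_{L_2(Q)}\le C\theta\e/\ell.
\]
By (A4), $\p_z\tilde\rho\le-\e^2\p_t\tilde H+\dv_\e\tilde G$ on $Q$, whence
\[
\|(\p_z\tilde\rho)_+\|_{L_2(Q)}\le C(\theta^{-1}+\e/\ell).
\]
The choice $\ell=\e^{1/2}$, $\theta=\e^{-1/4}$ proves \eqref{mono}.
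\end{proof}

We deduce that the fluids are nearly in the stratified state determined by their own thicknesses.

\begin{prop}\label{P:1}
Let $\chi_k$ be admissible solutions with $(\e_k,\delta_k)\to(0,0)$ which satisfy the first condition in \eqref{ID}, and set $f_k:=\int_0^\infty\chi_k\,dz$. Then $\chi_k-\chi[f_k]\to0$ in $L_1((0,T)\times\Pi)$ for all $T>0$.
\end{prop}

\begin{proof}
We drop the index $k$. Fix $j\le n$, a compact set $U\subset(0,T)\times\Omega$, and $\eta\in(0,1)$, and let $I:=[\eta,1/\eta]$. For $i\le j<m\le n+1$ and $z'<z$ in $I$, write
\[
\rho_i-\rho_m=(\rho_i-\rho(z))+(\rho(z)-\rho(z'))+(\rho(z')-\rho_m).
\]
Since $\chi_i|\rho_i-\rho|\le\sqrt V$, this gives
\begin{align*}
(\rho_i-\rho_m)\chi_i(z)\chi_m(z')&\le\sqrt{V(z)}+\sqrt{V(z')}\\
&\quad+|\rho-\tilde\rho|(z)+|\rho-\tilde\rho|(z')+\int_I(\p_z\tilde\rho)_+\,dz.
\end{align*}
We sum over $i$ and $m$ and apply Lemma~\ref{L:2} with $Q=U\times I$. It follows that
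\[
\Lambda:=\iint_{\{z,z'\in I,\ z'<z\}}\chi^{(j)}(z)\big(1-\chi^{(j)}(z')\big)\,dz\,dz'\to0\quad\text{in }L_1(U).
\]
Next, since $h_j=\int_0^\infty\chi^{(j)}\,dz$,
\[
\alpha:=\frac12\int_0^\infty\big|\chi^{(j)}-\one_{\{z<h_j\}}\big|\,dz=\int_{h_j}^\infty\chi^{(j)}\,dz=\int_0^{h_j}\big(1-\chi^{(j)}\big)\,dz.
\]
Let $\gamma:=\int_{1/\eta}^\infty S\,dz$. If $h_j>1/\eta$, then $\alpha\le\gamma$. Otherwise, the last two integrals, restricted to $I$, are at least $\alpha-\eta-\gamma$, and their product is at most $\Lambda$. In both cases
\[
\alpha\le\eta+\gamma+\sqrt\Lambda.
\]
The bound on $E$ gives $\|\gamma\|_{L_1(U)}\le C\eta$. Letting $k\to\infty$ and then $\eta\to0$, we find $\alpha\to0$ in $L_1(U)$. Finally, $\alpha\le h_j$, and the integral of $h_j$ over $((0,T)\times\Omega)\setminus U$ is uniformly small for large $U$ by Lemma~\ref{L:1}~(i).
\end{proof}

\section{The thin layer limit}\label{Sec:4}

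We need two lemmas on stratified states. The first one converts a bound on the horizontal pressure gradient into compactness of all the thicknesses.

\begin{lemma}\label{L:3}
Let $f\ge0$ satisfy $\int_\Omega(|f|^2+|f|(1+|x|^2))\,dx\le M$, and let $p\in H^1_{\rm loc}(\ov\Pi)$. For $L\ge2$, $a\in(0,1)$, and $b\in\R^d$ with $|b|\le1$,
\[
\|f(\cdot+b)-f\|_{L_1(\Omega)}\le\frac{CM}L+C(L)\Big(a+\frac{|b|}a\|\nabla_xp\|_{L_2(\Pi)}+\|\p_zp+\rho[f]\|_{L_1(\Pi_{L+1})}\Big).
\]
\end{lemma}

\begin{proof}
For $\lambda\in(\rho_{j+1},\rho_j)$ we have $\{\rho[f]>\lambda\}=\{z<h_j\}$. By the layer cake formula,
\[
\int_0^L\big|\rho[f](x+b,z)-\rho[f](x,z)\big|\,dz=\sum_{j=1}^nr_j\big|\min\{h_j(x+b),L\}-\min\{h_j(x),L\}\big|.
\]
The truncation at height $L$ and the region $|x|\ge L$ contribute at most $CM/L$. It remains to estimate the translates of $\rho[f]$ in $L_1(\Pi_L)$. Let $m_ag(z):=a^{-1}\int_z^{z+a}g$. As $\rho[f]$ is non-increasing in $z$, we have $\int_0^\infty|m_a\rho[f]-\rho[f]|\,dz\le\rho_1a$. Moreover,
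\[
m_a\rho[f]=\frac{p(\cdot,z)-p(\cdot,z+a)}a+m_a(\p_zp+\rho[f]),
\]
and the claim follows.
\end{proof}

The second lemma will remove the initial layer from the energy inequality.

\begin{lemma}\label{L:4}
Let $f$ be a weak solution to \eqref{TF}, let $\cT\subset(0,\infty)$ have full measure, and let $s\ge0$. There are $t_k\in\cT$ with $t_k\downarrow s$ and $f(t_k)\to f(s)$ in $L_2(\Omega)$. If $s>0$, there is also such a sequence with $t_k\uparrow s$.
\end{lemma}

\begin{proof}
The function $I(t):=\|\nabla_x\pi[f(t)]\|^2_{L_2(\Pi)}=\sum_i\int_\Omega f_i|v_i|^2\,dx$ is locally integrable. We may therefore choose $t_k\in\cT$, tending to $s$ from the required side, such that
\[
\ell_k^2I(t_k)\to0,\qquad\gamma_k:=\Big|\int_s^{t_k}I\,dt\Big|\to0,\qquad\text{where }\ell_k:=|t_k-s|^{1/2}.
\]
Let $\omega_k$ be a standard mollifier on $\Omega$ of width $\ell_k$. Lemma~\ref{L:3} with $p=\pi[f(t_k)]$ shows that $f(t_k)-\omega_k*f(t_k)\to0$ in $L_1$. By \eqref{WS},
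\[
\|\omega_k*(f(t_k)-f(s))\|_{L_1}\le\frac C{\ell_k}\sum_i\Big|\int_s^{t_k}\|f_iv_i\|_{L_1}\,dt\Big|\le C\sqrt{\gamma_k}.
\]
Hence $f(t_k)\to f(s)$ in $L_1$, and it suffices to prove that $|f(t_k)|^2$ is uniformly integrable.

Let $h:=h_n$ and $P:=\int_0^\infty\pi[f]\,dz=\frac12f\cdot Af$. Then $|\nabla P|^2\le h\int_0^\infty|\nabla_x\pi[f]|^2\,dz$, and there is $c>0$ with $c\sqrt P\le h\le\sqrt P/c$. For $\kappa>1$, the function $g_k:=(c\sqrt{P(t_k)}-\kappa)_+$ therefore satisfies
\[
g_k\le h(t_k),\qquad\int_\Omega g_k\,dx\le\frac C\kappa,\qquad\int_\Omega g_k|\nabla g_k|^2\,dx\le CI(t_k).
\]
By \eqref{WS} and the Benamou--Brenier inequality \cite[Chapter~8]{AGS08}, the quadratic Wasserstein distance obeys $W_2(h(t_k),h(s))\le C\ell_k\sqrt{\gamma_k}$. Restricting an optimal plan, we find $\tilde g_k\le h(s)$, with the same mass as $g_k$, such that $W_2(g_k,\tilde g_k)\le C\ell_k\sqrt{\gamma_k}$. The displacement convexity of $g\mapsto\int g^2$ gives, see \cite{Ot01} and \cite[Chapters~20 and~23]{Vi09},
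\[
\int_\Omega g_k^2\,dx\le\int_\Omega\tilde g_k^2\,dx+2W_2(g_k,\tilde g_k)\Big(\int_\Omega g_k|\nabla g_k|^2\,dx\Big)^{1/2}.
\]
The last term tends to zero, and $\int\tilde g_k^2\le C\kappa^{-1/2}+\int_{\{h(s)>\sqrt\kappa\}}h(s)^2$. Thus $\limsup_k\|g_k\|_{L_2}\to0$ as $\kappa\to\infty$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT1}]
We first assume that all $\chi_k$ are admissible, and we pass to subsequences without relabeling. By Lemma~\ref{L:1}~(i), $\int_{\Pi\setminus\Pi_L}S_k(t)\,dy\le C/L$ for $t\le T$. We refer to this property as tightness.

\smallskip\noindent{\bf Compactness.} By Lemma~\ref{L:1} and \eqref{BT}, the thicknesses $f_k:=\int_0^\infty\chi_k\,dz$ are bounded in $L_2\cap L_1((1+|x|^2)dx)$, locally uniformly in time. Test functions independent of $z$ are allowed in (A2) and give
\begin{equation}\label{fk}
\mu_i\int_\Omega(f_{k,i}(t)-f_{k,i}(0))\varphi\,dx=-\int_0^t\int_\Pi\e_k^{-1}J^x_{k,i}\cdot\nabla\varphi\,dy\,ds,
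\end{equation}
where $\e_k^{-1}J_{k,i}^x$ is bounded in $L_2(0,T;L_1(\Pi))$. Hence there is a weakly continuous $f$, with $f(0)=f^0$, such that $f_k(t)\rightharpoonup f(t)$ in $L_2$, locally uniformly in $t\ge0$. By Proposition~\ref{P:1},
\[
\p_zp_k+\rho[f_k]=J_k^z+\rho[f_k]-\rho_k\to0\quad\text{in }L_1((0,T)\times\Pi_L),
\]
where $\rho_k$ stands for the density of $\chi_k$. Integrating the estimate of Lemma~\ref{L:3} in time, we get
\[
\lim_{\ell\to0}\ \limsup_{k\to\infty}\ \sup_{|b|\le\ell}\|f_k(\cdot+b)-f_k\|_{L_1((0,T)\times\Omega)}=0.
\]
Spatial mollifications of $f_k$ converge strongly, so $f_k\to f$ in $L_1((0,T)\times\Omega)$. Using Proposition~\ref{P:1} once more, we obtain $\chi_k\to\chi[f]$ in $L_1((0,T)\times\Pi)$.

\smallskip\noindent{\bf The limit equation.} By Lemma~\ref{L:1}~(ii), $p_k\rightharpoonup p$ in $L_2(0,T;H^1(\Pi))$. Then $\p_zp=-\rho[f]$ and $p(t,x,\cdot)\in L_2(0,\infty)$, which forces $p=\pi[f]$. The fluxes are bounded in $L_2$, and $\delta_k\nabla_x\chi_{k,i}\to0$ in the sense of distributions. Consequently,
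\begin{equation}\label{flux}
\e_k^{-1}J^x_{k,i}=\delta_k\nabla_x\chi_{k,i}+\chi_{k,i}\nabla_xp_k\rightharpoonup\chi_i[f]\nabla_x\pi[f]\quad\text{in }L_2((0,T)\times\Pi).
\end{equation}
By tightness and the bound on $D$, the fluxes are $O(L^{-1/2})$ in $L_1((0,T)\times(\Pi\setminus\Pi_L))$. We may thus pass to the limit in \eqref{fk}, and $f$ is a weak solution to \eqref{TF}.

\smallskip\noindent{\bf The energy.} By \eqref{ps}, tightness, and the $L_2$-bound on $p_k$, also $p_k$ is $O(L^{-1/2}+\delta_k)$ in $L_1((0,T)\times(\Pi\setminus\Pi_L))$. Hence
\[
\int_0^T\int_\Pi p_k\,dy\,dt\to\int_0^T\int_\Pi\pi[f]\,dy\,dt=\int_0^T\cE(f)\,dt.
\]
By Lemma~\ref{L:1}~(iii),
\[
\int_0^TE(\chi_k)\,dt\le\frac{Z_k(0)}2+\int_0^T\int_\Pi p_k\,dy\,dt,
\]
and $Z_k(0)\to0$ by \eqref{ID}. On the other hand, \eqref{BT} gives $\liminf_kE(\chi_k(t))\ge\cE(f(t))$ for all $t$. Therefore $E(\chi_k)\to\cE(f)$ in $L_1(0,T)$, and pointwise on a set $\cT$ of full measure along a subsequence.

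Now $\cF_{\delta_k}-E=O(\delta_k)$ by Lemma~\ref{L:1}~(i), and the functional $(\chi,m)\mapsto\iint|m|^2/\chi$ is weakly lower semicontinuous. Thus (A3) and \eqref{flux} yield \eqref{EI} for $s\in\cT$ and $t\ge s$. Lemma~\ref{L:4} extends \eqref{EI} to all $s\ge0$. So $t\mapsto\cE(f(t))$ is non-increasing and, again by Lemma~\ref{L:4}, continuous. As $f$ is weakly continuous, $f\in C([0,\infty);L_2)$.

\smallskip\noindent{\bf Convergence at all positive times.} Let $t_k\to t>0$. For $s\in\cT$ with $s<t$ and large $k$, (A3) gives $E(\chi_k(t_k))\le E(\chi_k(s))+C\delta_k$. Letting $k\to\infty$ and $s\uparrow t$, we get
\[
\limsup_kE(\chi_k(t_k))\le\cE(f(t)).
\]
By tightness, any weak-$*$ cluster point of $\chi_k(t_k)$ has vertical integral $f(t)$. Its energy is at most $\cE(f(t))$, so it equals $\chi[f(t)]$ by \eqref{BT}. In particular, $E(\chi_k(t_k))\to\cE(f(t))$.

Finally, if $0\le g_k\le1$ converge weakly-$*$ to $\one_B$, with $|B|<\infty$ and $\int g_k\to|B|$, then
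\begin{equation}\label{ind}
\|g_k-\one_B\|_{L_1}=\int g_k+|B|-2\int_Bg_k\to0.
\end{equation}
Hence $\chi_k(t_k)\to\chi[f(t)]$ in $L_1(\Pi)$. This proves \eqref{CV}, since $t\mapsto\chi[f(t)]$ is continuous in $L_1(\Pi)$.

\smallskip\noindent{\bf Relaxed solutions.} For fixed $\e$, the sequence defining a relaxed solution is weakly-$*$ equicontinuous and has locally bounded second moments. It thus converges weakly-$*$ locally uniformly in time, together with its volumes and energies. If $\chi_k$ is relaxed, we may therefore choose an admissible $\hat\chi_k$ with the same initial value and capillary parameter at most $1/k$, such that $\hat\chi_k$ and $E(\hat\chi_k)$ are within $1/k$ of $\chi_k$ and $E(\chi_k)$ on $[0,k]$. Here we use a fixed metric for the weak-$*$ topology. The previous steps apply to $\hat\chi_k$, and \eqref{ind} transfers the conclusion to $\chi_k$.
\end{proof}

The relative entropy used in \cite{LM23c} requires $H^1$-regularity, so we prove Corollary~\ref{C:1} with the relative energy instead.

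\begin{proof}[Proof of Corollary~\ref{C:1}]
Set $q:=A(f-\tilde f)$, $b_i:=\nabla(A\tilde f)_i/\mu_i$, $w_i:=v_i-\mu_ib_i$, and $W^2:=\sum_if_i|w_i|^2/\mu_i$. We combine \eqref{EI}, the identity \eqref{WS} tested with $(A\tilde f)_i$, and $\p_t\tilde f_i=\dv(\tilde f_ib_i)$. This gives
\begin{equation}\label{RE}
\cE\big((f-\tilde f)(t)\big)+\int_0^t\int_\Omega W^2\le-\sum_i\int_0^t\int_\Omega\big[f_iw_i\cdot b_i+q_i\,\dv(\tilde f_ib_i)\big].
\end{equation}
We cannot integrate by parts, as $q_i$ need not belong to $H^1$. We replace it by
\[
\bar q_i(x):=2\int_{1/4}^{3/4}\big(\pi[f]-\pi[\tilde f]\big)\big(x,\tilde h_{i-1}(x)+\theta\tilde f_i(x)\big)\,d\theta,
\]
which lies in $H^1(\T^d)$ for a.e.\ $t$. Since $\pi[f]=\max_j((Af)_j-\rho_jz)_+$, we have $|\bar q_i|\le|q|$. The chain rule gives
\[
|\nabla\bar q_i|\le C+C\Big(\int_0^\infty|\nabla_x\pi[f]|^2\,dz\Big)^{1/2}\le C\big(1+W+|f|^{1/2}\big).
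\]
The integrand on the right-hand side of \eqref{RE} has the same integral over $\T^d$ as
\[
B_i:=f_iw_i\cdot b_i-\tilde f_ib_i\cdot\nabla\bar q_i+(q_i-\bar q_i)\,\dv(\tilde f_ib_i).
\]
There is $c_0>0$ such that, on $\{|q|\le c_0\}$, we have $f_i\ge\tilde f_i/2$ and all the points occurring in the definition of $\bar q_i$ lie in the $i$th layer of both $f$ and $\tilde f$. On this set $\bar q_i=q_i$ and $\nabla\bar q_i=w_i$, so that $|B_i|=|(f_i-\tilde f_i)\,w_i\cdot b_i|\le C|q|W$. On the complement, $1+|f|\le C|q|$, and therefore $|B_i|\le C(|q|W+|q|^2)$.

By Young's inequality, $\cE((f-\tilde f)(t))\le C\int_0^t\cE(f-\tilde f)\,ds$, and Gronwall's lemma gives $f=\tilde f$. As every subsequence has a further subsequence with this limit, the whole sequence converges.
\end{proof}

\section{The large time behavior}\label{Sec:5}

Let $\Omega=\R^d$. We first show that the Liapunov functional of the porous medium equation in self-similar variables \cite{CT00,Ot01} has an exact counterpart for \eqref{M}, provided a vertical moment is added. For $\tau>0$, the quantity
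\[
\cR(\tau):=\sum_{i=1}^n\int_\Pi\frac{|\e^{-1}J_i^x+\beta\tau^{-1}\mu_i\chi_ix|^2}{\mu_i\chi_i}\,dy
\]
measures the distance of the horizontal velocities to the self-similar one, $\beta x/\tau$.

\begin{lemma}\label{L:5}
Let $\chi$ be an admissible solution with $\e=1$, and write $\tau=1+t$. Then
\[
\cL(t):=\tau^{d\beta}\cF_\delta+\frac\beta2\tau^{-2\beta}(X+dZ)
\]
satisfies $\cL(t_2)+\int_{t_1}^{t_2}\tau^{d\beta}(\cR(\tau)+D^z)\,dt\le\cL(t_1)$ for $0\le t_1\le t_2$.
\end{lemma}

\begin{proof}
Let $\kappa:=\beta/\tau$. By Lemma~\ref{L:1}~(iii)--(iv),
\[
2dE=X'-dZ',\qquad\cR=D^x-\kappa X'+\kappa^2X.
\]
Using (A3), $\cF_\delta\le E$, and $d\beta=1-2\beta$, we find
\begin{align*}
\tau^{-d\beta}\cL'&\le-D+d\kappa E+\frac\kappa2(X'+dZ')-\kappa^2(X+dZ)\\
&=-D+\kappa X'-\kappa^2X-d\kappa^2Z=-\cR-D^z-d\kappa^2Z.\qedhere
\end{align*}
\end{proof}

The next lemma is known for $n=d=2$ \cite{ACCL19}.

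\begin{lemma}\label{L:6}
If $d\ge2$, every profile is radially symmetric and is determined by $\int_{\R^d}F\,dx$.
\end{lemma}

\begin{proof}
By \eqref{PR}, the pressure $\pi=\pi[F]$ satisfies
\begin{equation}\label{pF}
\nabla_x\pi=-\beta x\sum_{i=1}^n\mu_i\chi_i[F].
\end{equation}
Since $d\ge2$, it depends on $x$ only through $a:=\beta|x|^2/2$. So does $F$, because
\begin{equation}\label{Leg}
(AF)_i=\min_{z\ge0}(\pi+\rho_iz).
\end{equation}
With $\mu_{n+1}:=0$ we have
\[
\p_z\pi=-\sum_jr_j\one_{\{z<h_j(a)\}},\qquad\p_a\pi=-\sum_j(\mu_j-\mu_{j+1})\one_{\{z<h_j(a)\}}.
\]
As $h_j'=h_m'$ a.e.\ on $\{h_j=h_m\}$, there is a Borel function $c(a,z)$ with $c(a,h_j(a))=h_j'(a)$ for all $j$ and a.e.\ $a$. Each of the above characteristic functions then satisfies $\p_a\one=-c\,\p_z\one$ in the sense of measures on $(0,\infty)^2$. With $\nu:=\p_z^2\pi\ge0$, it follows that $\p_a\p_z\pi=-c\nu$ and $\p_a^2\pi=c^2\nu$. Hence $\pi$ is convex in $(a,z)$.

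By \eqref{Leg}, $U_i:=(AF)_i+\mu_ia$ is a convex function of $a$. Its derivative vanishes a.e.\ on the open set $\{F_i>0\}$, so $U_i$ equals its minimum $c_i$ there. If $\bar F$ is another profile with the same volumes, we sum over the indices with $F_i\not\equiv0$ and obtain
\[
2\cE(F-\bar F)=\sum_i\int_{\R^d}(F_i-\bar F_i)\big((U_i-c_i)-(\bar U_i-\bar c_i)\big)\,dx\le0.
\]
Thus $F=\bar F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
Let $\chi^k$ be admissible solutions defining $\chi$, and let a superscript $k$ mark the associated quantities. The functions $\cL^k$ are non-increasing and bounded above by a constant $C_0$, and $\cF_{\delta_k}(\chi^k(t))-E(\chi^k(t))\to0$ for each $t$. By Helly's theorem we may assume that $\cL^k$ converges pointwise to a non-increasing function $\cL^\infty$ with values in $[0,C_0]$. Then $\gamma(s):=\cL^\infty(s)-\cL^\infty(\infty)$ tends to zero as $s\to\infty$, and Lemma~\ref{L:5} gives, for $s\le t$,
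\begin{equation}\label{LT1}
\begin{gathered}
\limsup_k\Big[(1+t)^{d\beta}E(\chi^k(t))+\frac\beta2(1+t)^{-2\beta}X^k(t)\Big]\le C_0,\\
\limsup_k\int_s^t\tau^{d\beta}(\cR^k+D^{z,k})\le\gamma(s).
\end{gathered}
\end{equation}
By Lemma~\ref{L:1}~(iii) and the Cauchy--Schwarz inequality,
\[
\limsup_k\sqrt{Z^k(t)}\le\limsup_k\sqrt{Z^k(s)}+C\sqrt{\gamma(s)}\,(1+t)^\beta.
\]
Since $s$ is arbitrary,
\begin{equation}\label{LT2}
\limsup_kZ^k(t)=o(t^{2\beta})\qquad\text{as }t\to\infty.
\end{equation}

For $\lambda\ge2$ and $t\ge1/2$, consider the volume preserving rescaling
\[
\chi_\lambda^k(t,x,z):=\chi^k(\lambda^{d+2}t-1,\lambda x,\lambda^{-d}z),
\]
and define $\chi_\lambda$ likewise. For large $k$, $\chi^k_\lambda$ is an admissible solution on $[1/2,\infty)$ with parameters $(\lambda^{-d-1},\lambda^d\delta_k)$. Under this rescaling $E$ is multiplied by $\lambda^d$, the moments $X$ and $Z$ are multiplied by $\lambda^{-2}$, and $\tau^{d\beta}\cR(\tau)\,d\tau$ is invariant, where $\tau$ is now the rescaled time $t$.

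Let $\lambda_m\to\infty$. By \eqref{LT1} and \eqref{LT2}, we can choose $k_m$ so large that $\hat\chi_m:=\chi^{k_m}_{\lambda_m}$ has the following properties:
\begin{itemize}
\item its parameters tend to $(0,0)$, and \eqref{ID} holds at time $1/2$;
\item $\int_{1/2}^2\cR(t)\,dt\to0$ along $\hat\chi_m$;
\item $\hat\chi_m(1)-\chi_{\lambda_m}(1)\to0$ weakly-$*$.
\end{itemize}
Along a subsequence, Theorem~\ref{MT1} with initial time $1/2$ provides a weak solution $f$ to \eqref{TF}. It has the same volumes as $\chi(0)$, by tightness. The second property and \eqref{flux} give
\[
\chi_i[f]\nabla_x\pi[f]=-\frac{\beta\mu_i}t\chi_i[f]\,x\qquad\text{a.e. in }(1/2,2)\times\Pi.
\]
Hence $\p_tf_i+\dv(\beta xf_i/t)=0$, so that $f=f_F$ on $(1/2,2)$ with $F:=f(1)$, and $\pi[F]$ satisfies \eqref{pF}. In particular, $\pi[F]$ is locally Lipschitz continuous in $x$, uniformly in $z$. By \eqref{Leg}, $F$ is locally Lipschitz continuous as well, and \eqref{pF} becomes \eqref{PR}. Thus $F\in\cS$.

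Since $\hat\chi_m(1)\to\chi[F]$ by \eqref{CV}, the third property and \eqref{ind} give $\chi_{\lambda_m}(1)\to\chi[F]$ in $L_1(\Pi)$. Undoing the rescaling, this means that
\[
\big\|\chi(t_m)-\chi[f_F(1+t_m)]\big\|_{L_1(\Pi)}\to0,\qquad t_m:=\lambda_m^{d+2}-1.
\]
As the sequence $\lambda_m\to\infty$ was arbitrary, the first assertion follows. The second one is Lemma~\ref{L:6}.
\end{proof}

\end{document}
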